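\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsrefs}
\title{On Sum's conjecture on admissible monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\sq}{\mathrm{Sq}}

\begin{document}

\begin{abstract}
We prove Sum's conjecture on admissible monomials in the Peterson hit problem for at most five variables, and we disprove it for ten or more variables.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let
\[
P_k=\mathbb{Z}/2[x_1,\dots,x_k],\qquad \deg x_j=1,
\]
be the mod $2$ cohomology of a product of $k$ infinite real projective spaces. The mod $2$ Steenrod algebra $\mathcal{A}$ acts on it, the total square being the ring homomorphism with $x_j\mapsto x_j+x_j^2$. A polynomial is called hit if it lies in $\mathcal{A}_+P_k$, where $\mathcal{A}_+$ is the augmentation ideal. Peterson's hit problem asks for a basis of
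\[
QP_k=P_k/\mathcal{A}_+P_k
\]
in each degree. It was solved by Peterson for $k\leq 2$, by Kameko \cite{kameko-1990} for $k=3$ and by Sum \cite{sum-2015} for $k=4$. A general reference is the book of Walker and Wood \cite{walker-wood-2018}.

The solutions for $k=3,4$ are lists of admissible monomials, a notion due to Kameko. For $J\subset[k]=\{1,\dots,k\}$, put $x_J=\prod_{j\in J}x_j$. A monomial $x$ has two unique expressions
\[
x=x_1^{\nu_1}\cdots x_k^{\nu_k}=\prod_{c\geq 0}x_{J_c}^{2^c}.
\]
We call $\nu_j=\nu_j(x)$ its exponents, $J_c=J_c(x)$ its columns, and
\[
\omega(x)=(|J_0|,|J_1|,\dots)
\]
its weight. Monomials of the same degree are ordered first by weight and then by $(\nu_1,\dots,\nu_k)$, both times lexicographically from the left. A monomial is \emph{inadmissible} if it differs from a sum of smaller monomials by a hit polynomial, and \emph{admissible} otherwise. The set $B_k(d)$ of admissible monomials of degree $d$ is a basis of $QP_k$ in that degree. We write $B_k(\omega)$ for the set of admissible monomials of weight $\omega$.

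Sum \cite{sum-2015}*{Section 3} introduced the following way of passing from $k-1$ to $k$ variables. Take a pair $(i;I)$ with
\[
I=(i_1,\dots,i_r),\qquad 1\leq i<i_1<\cdots<i_r\leq k.
\]
For a monomial $x$ in $P_{k-1}$, let $f_i(x)\in P_k$ be obtained by renaming $x_j$ as $x_{j+1}$ for all $j\geq i$. For $1\leq u\leq r$, one says that $x$ is \emph{$u$-compatible} with $(i;I)$ if the exponents and columns of $f_i(x)$ satisfy
\begin{gather*}
\nu_{i_1}=\cdots=\nu_{i_{u-1}}=2^r-1,\qquad \nu_{i_u}>2^r-1,\\
i_u\in J_{r-t}\quad(1\leq t\leq u),\qquad i_t\in J_{r-t}\quad(u<t\leq r).
\end{gather*}
There is at most one such $u$. When it exists, one sets
\[
\phi_{(i;I)}(x)=x_i^{2^r-1}f_i(x)/x_{(I,u)},\qquad
x_{(I,u)}=x_{i_u}^{2^{r-1}+\cdots+2^{r-u}}\prod_{u<t\leq r}x_{i_t}^{2^{r-t}}.
\]
This monomial has the same weight as $x$. For a set $C$ of monomials in $P_{k-1}$, the set $\Phi(C)$ consists of all $f_i(x)$ and of those $\phi_{(i;I)}(x)$ which involve every variable, where $x$ runs over $C$. The computation of $QP_4$ rests on the next theorem.

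\begin{theorem}[{Sum \cite{sum-2015}*{Proposition 3.3}}]\label{theorem:1.1}
Let $d=\sum_{j=1}^{k-1}(2^{d_j}-1)$ with $d_1>\cdots>d_{k-2}\geq d_{k-1}\geq k-1\geq 3$. Then $\Phi(B_{k-1}(d))$ is a basis of $QP_k$ in degree $d$.
\end{theorem}

Sum conjectured that, in every degree, the construction produces only admissible monomials.

\begin{conjecture}[Sum \cite{sum-2019}]\label{conjecture:1.2}
For every weight $\omega$, we have $\Phi(B_{k-1}(\omega))\subset B_k(\omega)$.
\end{conjecture}

The conjecture would supply part of the admissible basis in $k$ variables, without further calculation, from the basis in $k-1$ variables. For $k\leq 4$ it follows from the known lists. For $k=5$ it has been checked in particular families of degrees by listing all admissible monomials, for instance by Sum \cite{sum-2019} and Ph\'uc \cite{phuc-2021}. For general $k$ it is known for the weights $(k-1,\dots,k-1)$; see \cite{phuc-2021}*{Remark 3.2.3}. A related theorem of Mothebe and Uys \cite{mothebe-uys-2015} says that $x_i^{2^s-1}f_i(x)$ is admissible whenever $x$ is. Our main result is the following.

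\begin{theorem}\label{theorem:1.3}
Conjecture~\ref{conjecture:1.2} is true for $k\leq 5$ and false for every $k\geq 10$.
\end{theorem}

We also show that a large part of the conjecture holds for all $k$.

\begin{theorem}\label{theorem:1.4}
Let $x\in P_{k-1}$ be admissible and $u$-compatible with $(i;I)$. If $u=1$, or more generally if $i_t=i+t$ for $1\leq t<u$, then $\phi_{(i;I)}(x)$ is admissible.
\end{theorem}

The same argument shows that the basis in Theorem~\ref{theorem:1.1} is exactly the admissible basis (Corollary~\ref{corollary:3.4}). We do not decide the conjecture for $6\leq k\leq 9$.

The counterexamples are explicit. Let $k\geq 10$, $\ell\geq 11$ and $L=2^\ell$, and put
\begin{align*}
v&=x_1x_2^2x_3^3x_4^7\,x_5^{L-4}x_6^{L-4}x_7^{L-8}\,(x_8\cdots x_{k-1})^{L-1},\\
w&=x_1x_2^2x_3^7x_4^3x_5^7\,x_6^{L-4}x_7^{L-4}x_8^{L-8}x_9^{L-7}x_{10}^{L-2}\,(x_{11}\cdots x_k)^{L-1}.
\end{align*}
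The monomial $v$ is $2$-compatible with $(3;(5,9,10))$, and $w=\phi_{(3;(5,9,10))}(v)$. For $k=10$ and $\ell=11$, the degree is $10235$. Here $u=2$ and $i_1=i+2$, so the hypothesis of Theorem~\ref{theorem:1.4} fails by a single variable. Theorem~\ref{theorem:1.3} follows from the next three propositions.

\begin{proposition}\label{proposition:1.5}
Let $k\leq 5$. If $x\in P_{k-1}$ is admissible and $u$-compatible with $(i;I)$, then $\phi_{(i;I)}(x)$ is admissible.
\end{proposition}

\begin{proposition}\label{proposition:1.6}
The monomial $v$ is admissible.
\end{proposition}

\begin{proposition}\label{proposition:1.7}
The monomial $w$ is inadmissible.
\end{proposition}

The proofs use neither machine computation nor the known lists of admissible monomials. Section~\ref{section:2} collects the relations that we need among monomials of a fixed weight. Theorem~\ref{theorem:1.4} is proved in Section~\ref{section:3} and Proposition~\ref{proposition:1.5} in Section~\ref{section:4}. Section~\ref{section:5} translates monomials of constant weight into products of minors of a Boolean matrix. We apply this to Propositions~\ref{proposition:1.6} and \ref{proposition:1.7} in Section~\ref{section:6}.

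\section{The weight filtration}\label{section:2}

For a weight $\omega$, let $P_n(\omega)$ and $P_n^-(\omega)$ be the spans of the monomials of the corresponding degree with weight $\leq\omega$ and $<\omega$, respectively. Put
\[
G_n=\bigoplus_\omega P_n(\omega)/P_n^-(\omega).
\]
The monomials form a basis of $G_n$. The weight of a product of two monomials is the sum of their weights if no carry occurs in the binary addition of the exponents, and is smaller otherwise. Hence $G_n$ is the commutative algebra on generators $x_j^{(c)}$, the classes of $x_j^{2^c}$, subject only to the vanishing of their squares. A non-zero product of monomials in $G_n$ is their ordinary product. We write $g\mapsto g^{(c)}$ for the algebra endomorphism with $x_j^{(a)}\mapsto x_j^{(a+c)}$.

Let $R_n\subset G_n$ be the direct sum of the images of $\mathcal{A}_+P_n\cap P_n(\omega)$, and write $f\equiv g$ if $f+g\in R_n$. A monomial is inadmissible exactly when it is congruent to a sum of smaller monomials of the same weight. For a monomial $x=x_{J_0}y^2$, we call $y$ the \emph{half} of $x$.

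The facts in the first lemma are standard; see \cite{kameko-1990} and \cite{sum-2015}*{Section 2}. A spike is a monomial all of whose exponents have the form $2^s-1$.

\begin{lemma}\label{lemma:2.1}
\begin{enumerate}
\item A linear substitution $P_n\to P_m$ induces an algebra homomorphism $G_n\to G_m$ which commutes with $g\mapsto g^{(1)}$ and maps $R_n$ into $R_m$.
\item No spike occurs in an element of $R_n$.
\item If $g\equiv 0$, then $x_Jg^{(1)}\equiv 0$. The converse holds for $J=[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear substitution is $\mathcal{A}$-linear and sends $x_j^{2^c}$ to a sum of $2^c$-th powers of variables. This gives (1). Part (2) follows from the Cartan formula, since $x_j^{2^s-1}$ does not occur in any $\sq^a(x_j^e)$ with $a>0$.

For (3), note that $\sq^{2a}(x_Jf^2)$ is the sum of $x_J(\sq^af)^2$ and of monomials with fewer than $|J|$ odd exponents. The converse follows by applying Kameko's linear map, which sends $x_{[n]}y^2$ to $y$ and all other monomials to $0$. This map takes hit polynomials to hit polynomials.
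\end{proof}

Thus the half of an admissible monomial is admissible, and a monomial with all exponents odd is admissible if its half is. Moreover, inserting or deleting a variable with exponent $0$ does not affect admissibility.

We abbreviate $S\setminus\{s\}$ and $S\cup\{s\}$ to $S-s$ and $S+s$. For $c=1$, the first relation below is the simplest case of splicing in the sense of Walker and Wood \cite{walker-wood-2018}.

\begin{lemma}\label{lemma:2.2}
For $S\subset[n]$ and $g\in G_n$, we have
\begin{align}
\sum_{s\in S}x_{S-s}\,x_s^{(c)}g^{(1)}&\equiv 0\qquad(c\geq 1),\label{equation:2.1}\\
\sum_{s\in S}x_{S-s}\,x_{S-s}^{(1)}\,x_s^{(c)}g^{(2)}&\equiv 0\qquad(c\geq 2).\label{equation:2.2}
\end{align}
\end{lemma}

\begin{proof}
We may take $g$ to be a monomial. For the least values of $c$, the two sums are the classes of $\sq^1(x_Sg^2)$ and $\sq^1(x_S^3g^4)$.

For $a<b$, let $D_{a,b}$ be the derivation of $G_n$ which sends each $x_j^{(a)}$ to $x_j^{(b)}$ and kills the other generators. By \eqref{equation:2.1} for $c=1$ and Lemma~\ref{lemma:2.1}(3), the image of $D_{a,a+1}$ lies in $R_n$. For $b>a+1$ we have
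\[
D_{a,b}=D_{a,a+1}D_{a+1,b}+D_{a+1,b}D_{a,a+1},
\]
so by induction the image of every $D_{a,b}$ lies in $R_n$. The sum in \eqref{equation:2.1} is $D_{0,c}(x_Sg^{(1)})$. Finally, denote the sum in \eqref{equation:2.2} by $E_c(f)$, where $f=g^{(2)}$. For $c>2$ we have
\[
E_c(f)=D_{2,c}E_2(f)+E_2(D_{2,c}f)\equiv 0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:2.3}
Let $x\in P_n$ be admissible.
\begin{enumerate}
\item If $J_c\neq J_{c+1}$, the least element of their symmetric difference lies in $J_c$. In particular, the first non-zero exponent of $x$ has the form $2^s-1$.
\item If $J_0=J_1=[n]-e$ with $e\leq 2$, then $\nu_e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After halving $c$ times, we may assume $c=0$. Suppose that the least element $j$ lies in $J_1\setminus J_0$. Write $x=x_{J_0}x_j^{(1)}g^{(1)}$ and apply \eqref{equation:2.1} with $S=J_0+j$ and $c=1$. The term $s=j$ is $x$. The other non-zero terms have $s\in J_0\setminus J_1$, hence $s>j$. They are obtained from $x$ by lowering $\nu_j$ and raising $\nu_s$, so they are smaller than $x$. This contradicts admissibility.

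(2) Suppose that $e\in J_c$ for some $c\geq 2$. With $S=[n]$ and a suitable monomial $g$, we have $x=y_{e,e}$, where
\[
y_{s,t}=x_{S-s}\,x_{S-t}^{(1)}\,x_s^{(c)}g^{(2)}.
\]
By \eqref{equation:2.2}, $x\equiv\sum_{s\neq e}y_{s,s}$. A non-zero term with $s>e$ is smaller than $x$, because its exponent at $e$ is $\nu_e+3-2^c$ and its earlier exponents are those of $x$. If $e=2$, there remains $y_{1,1}$, which is congruent to $\sum_{s>1}y_{s,1}$ by \eqref{equation:2.1}. The non-zero terms of this sum have first exponent $\nu_1-2$. So $x$ is inadmissible, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{theorem:1.4}}\label{section:3}

Let $x\in P_{k-1}$ be $u$-compatible with $(i;I)$, and put $N=2^r-1$ and $i_0=i$. We construct an operator which turns a relation for $\phi_{(i;I)}(x)$ into a relation for $x$. For $0\leq j<u$ and $T\subset\{j+1,\dots,r\}$, let $\theta_{j,T}$ be the substitution
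\[
x_{i_t}\mapsto x_{i_{t+1}}\quad(0\leq t<j),\qquad x_{i_j}\mapsto\sum_{t\in T}x_{i_t},
\]
which fixes all other variables. Substitutions of the type $\theta_{0,T}$ are used to prove linear independence in \cite{sum-2015}*{Section 3} and \cite{kameko-2017}*{Section 3}. We put
\[
\Theta_j=\sum_T\theta_{j,T},\qquad \Theta=\Theta_0+\cdots+\Theta_{u-1}.
\]
These operators preserve $R_k$ and the weight, and their images do not involve $x_i$.

Let $e=\sum_{c\in E}2^c$. A proper subset of $\{j+1,\dots,r\}$ is contained in an even number of the sets $T$. Therefore
\begin{equation}\label{equation:3.1}
\Theta_j(x_{i_j}^e)=\sum_\sigma m_\sigma,\qquad m_\sigma=\prod_{c\in E}x_{i_{\sigma(c)}}^{(c)},
\end{equation}
where $\sigma$ runs over the surjections $E\to\{j+1,\dots,r\}$. We call a monomial \emph{deficient} if
\[
(\nu_{i_1},\dots,\nu_{i_{u-1}})<(N,\dots,N)
\]
lexicographically. For $u=1$ there are no deficient monomials.

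\begin{proposition}\label{proposition:3.1}
Let $y\leq\phi_{(i;I)}(x)$ be a monomial of weight $\omega(x)$. Modulo deficient monomials and monomials smaller than $f_i(x)$, the element $\Theta(y)$ equals $f_i(x)$ if $y=\phi_{(i;I)}(x)$, and equals $0$ otherwise.
\end{proposition}

\begin{proof}
Let $e_t=\nu_{i_t}(y)$ for $0\leq t<u$. Let $h$ be the least $t$ with $e_t\neq N$, and put $h=u$ if there is none. For $y=\phi_{(i;I)}(x)$ we have $h=u$. If $j\leq h-2$, then $\Theta_j(y)=0$. Indeed, the factor $x_{i_{j+1}}^N$ of $y$ is fixed by $\theta_{j,T}$, while each $m_\sigma$ in \eqref{equation:3.1} contains some $x_{i_{j+1}}^{(c)}$ with $c<r$.

Suppose that $h=u$. Then
\[
\Theta(y)=\Theta_{u-1}(y)=(y/x_i^N)\sum_\sigma m_\sigma,
\]
where $\sigma$ runs over the surjections $\{0,\dots,r-1\}\to\{u,\dots,r\}$. The largest $m_\sigma$ is $x_{(I,u)}$. Since the lexicographic order is compatible with addition of exponents, the assertion follows.

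Suppose that $h<u$ and $e_h>N$. The first index at which $y$ differs from $\phi_{(i;I)}(x)$ is then less than $i_h$ and is none of $i_0,\dots,i_{h-1}$. For $j\geq h-1$, each monomial of $\Theta_j(y)$ has exponent $0$ at $i$, exponent $N$ at $i_1,\dots,i_{h-1}$, and the exponent of $y$ at every other index less than $i_h$. So it is smaller than $f_i(x)$.

Suppose that $h<u$ and $e_h<N$. Write $e_h=\sum_{c\in E}2^c$, so that $E$ is a proper subset of $\{0,\dots,r-1\}$. For $j>h$, the monomials of $\Theta_j(y)$ have exponents $N,\dots,N,e_h$ at $i_1,\dots,i_{h+1}$, so they are deficient. If $h=0$, then $\Theta_0(y)=0$ by \eqref{equation:3.1}, because $|E|<r$. If $h\geq 1$, write $y=(x_{i_0}\cdots x_{i_{h-1}})^Nx_{i_h}^{e_h}y'$. Then
\[
\Theta_{h-1}(y)=(x_{i_1}\cdots x_{i_{h-1}})^Nx_{i_h}^{e_h}\,y'\sum_\sigma m_\sigma,
\]
where $\sigma$ runs over the surjections $\{0,\dots,r-1\}\to\{h,\dots,r\}$. A non-zero term is deficient unless $\sigma^{-1}(h)$ is the complement of $E$. The terms with this property correspond to the surjections $E\to\{h+1,\dots,r\}$, and their sum is $\Theta_h(y)$. They therefore cancel in $\Theta(y)$.
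\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.4}]
Suppose that $\phi_{(i;I)}(x)$ is inadmissible. It is then the largest monomial of some $F\in R_k$ of weight $\omega(x)$. By Proposition~\ref{proposition:3.1},
\begin{equation}\label{equation:3.2}
0\equiv\Theta(F)=f_i(x)+(\text{smaller monomials})+(\text{deficient monomials}).
\end{equation}
The operator $\Theta$ does not change exponents at indices less than $i$. So, for every monomial of $\Theta(F)$, the sequence $(\nu_1,\dots,\nu_i)$ is at most that of $f_i(x)$. If $i_t=i+t$ for $t<u$, it follows that the deficient monomials of $\Theta(F)$ are smaller than $f_i(x)$ as well. Hence $x$ is inadmissible.
\end{proof}

For other pairs $(i;I)$ we need a stronger form of admissibility. Let $x$ be any monomial whose exponents at the indices in a set $A$ all equal $N=2^r-1$, with $r\geq 1$. We say that $x$ is \emph{firm at $A$} if it is not congruent to a sum of monomials of the same weight, each of which is smaller than $x$ or has exponent less than $N$ at some index in $A$. The relation \eqref{equation:3.2} holds for every pair $(i;I)$, and it gives the following.

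\begin{proposition}\label{proposition:3.2}
If $x$ is $u$-compatible with $(i;I)$ and firm at $\{i_1-1,\dots,i_{u-1}-1\}$, then $\phi_{(i;I)}(x)$ is admissible.
\end{proposition}

\begin{lemma}\label{lemma:3.3}
Let $x$ be admissible, with exponent $N$ at all indices in $A$. Each of the following conditions implies that $x$ is firm at $A$.
\begin{enumerate}
\item $N=1$, or $A=\{1\}$, or $x$ is a spike.
\item $x$ becomes firm at $A$ when a variable with exponent $0$ is deleted.
\item $N\geq 3$, all exponents of $x$ are odd, and the half of $x$ is firm at $A$.
\item $N\geq 3$, $\nu_1=1$, some $\nu_e$ is even, and $xx_e/x_1$ is firm at $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose given a congruence showing that $x$ is not firm.

(1) The sum of the identity and the substitution $x_a\mapsto 0$ preserves $R_n$ and removes exactly the monomials with $\nu_a=0$. If $N=1$, we apply it for each $a\in A$ and find that $x$ is inadmissible. If $A=\{1\}$, all the other monomials of the congruence are already smaller than $x$. For a spike, use Lemma~\ref{lemma:2.1}(2).

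For (2), set the variable equal to $0$. For (3), use the converse in Lemma~\ref{lemma:2.1}(3).

(4) Apply the sum of the substitutions $x_1\mapsto x_e$ and $x_1\mapsto 0$. It does not change the exponents at $A$. It kills the monomials with $\nu_1=0$ and sends a monomial $y$ with $\nu_1=1$ to $(y/x_1)x_e$, which is non-zero in $G_n$ for $y=x$. The resulting congruence shows that $xx_e/x_1$ is not firm.
\end{proof}

\begin{corollary}\label{corollary:3.4}
Conjecture~\ref{conjecture:1.2} holds for every weight whose first $k-3$ entries equal $k-1$. In the degrees of Theorem~\ref{theorem:1.1}, we have $\Phi(B_{k-1}(d))=B_k(d)$.
\end{corollary}

\begin{proof}
If $r=k-1$, Theorem~\ref{theorem:1.4} applies. If $r\leq k-2$, the first $r-1$ columns of an admissible monomial $x$ of the given weight are $[k-1]$. So $x$ is firm by Lemma~\ref{lemma:3.3}(1) and (3), and Proposition~\ref{proposition:3.2} applies.

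In the degrees of Theorem~\ref{theorem:1.1}, the weight of a monomial which is not hit begins with $d_{k-1}$ entries equal to $k-1$, by \cite{sum-2015}*{Section 2}. Hence $\Phi(B_{k-1}(d))\subset B_k(d)$, and both sets are bases.
\end{proof}

\section{Proof of Proposition~\ref{proposition:1.5}}\label{section:4}

In four variables we can establish firmness except in one situation. The first lemma isolates this situation and the second deals with it.

\begin{lemma}\label{lemma:4.1}
Let $x\in P_4$ be admissible, with $\nu_a=3$ and $\nu_b\equiv 3\pmod 4$ for some $a<b$. Then $x$ is firm at $\{a\}$, or else
\begin{equation}\label{equation:4.1}
a=2,\qquad \nu_1\equiv 3\pmod 4,\qquad \omega(x)=(3,3,\dots).
\end{equation}
\end{lemma}

\begin{proof}
Delete the variables with exponent $0$. If $x_a$ is the first remaining variable, or if all remaining exponents are odd, then $x$ is firm by Lemma~\ref{lemma:3.3}(1)--(3). Otherwise, the first remaining variable differs from $x_a$ and $x_b$, and its exponent has the form $2^s-1$. So nothing was deleted, and the index $e\notin\{1,a,b\}$ has a positive even exponent.

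Suppose that $\nu_1=1$. Then $xx_e/x_1$ is a monomial in $x_2,x_3,x_4$ with odd exponents and with the same half as $x$. It is therefore admissible, and firm by the case just treated. By Lemma~\ref{lemma:3.3}(4), $x$ is firm.

Suppose that $\nu_1\geq 3$. Then $J_0=[4]-e\subset J_1$, so $J_1=J_0$ by Lemma~\ref{lemma:2.3}(1). By Lemma~\ref{lemma:2.3}(2), $e\neq 2$. Hence $a=2$ and \eqref{equation:4.1} holds.
\end{proof}

\begin{lemma}\label{lemma:4.2}
Let $H\in R_4$ have weight $(3,3,\dots)$, and let $m\equiv 3\pmod 4$. Suppose that all monomials of $H$ have $\nu_2\leq 3$, and that those with $\nu_2=3$ have $\nu_1\leq m$. Then the sum $H'$ of the monomials of $H$ with $\nu_2<3$ is congruent to a sum of monomials with $\nu_1\leq m$ and $\nu_2<3$.
\end{lemma}

\begin{proof}
Put $\eta_t=x_{[4]-t}$. We can write
\[
H=\sum_{s,t}\eta_s\,\eta_t^{(1)}g_{st}^{(2)},
\]
where the $g_{st}$ do not involve $x_2$. Then $H'$ is the sum of the terms with $s=2$ or $t=2$. The substitution $x_2\mapsto 0$ fixes $\eta_2$ and kills the other $\eta_s$. For $t\neq 2$, the substitution $x_2\mapsto x_t$ sends both $\eta_2$ and $\eta_t$ to $\eta_2$ and kills the other $\eta_s$. By Lemma~\ref{lemma:2.1}(1) and (3), applied in the variables $x_1,x_3,x_4$, we obtain
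\[
g_{22}\equiv 0,\qquad g_{22}+g_{2t}+g_{t2}+g_{tt}\equiv 0.
\]
By \eqref{equation:2.1}, we also have $\eta_t\eta_2^{(1)}g^{(2)}\equiv\eta_2\eta_t^{(1)}g^{(2)}$ for all $g$. Hence
\[
H'\equiv\sum_{t\neq 2}\eta_2\,\eta_t^{(1)}g_{tt}^{(2)}.
\]
By hypothesis, the first exponent of a monomial of $g_{tt}^{(2)}$ is at most $m$ for $t\neq 2$. It is divisible by $4$, so it is at most $m-3$. The monomials on the right therefore have $\nu_1\leq m$ and $\nu_2=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.5}]
By appending variables with exponent $0$, we may assume $k=5$. We may also assume that Theorem~\ref{theorem:1.4} does not apply, so that $2\leq u\leq r\leq 3$. Firmness refers to the set in Proposition~\ref{proposition:3.2}.

\emph{The case $u=r=3$.} Here $i=1$, and $I$ is $(3,4,5)$ or $(2,4,5)$. For some $e\leq 2$, the exponents of $x$ other than $\nu_e$ are $7$, $7$ and $\nu_4\equiv 7\pmod 8$. If $\nu_e\equiv 3\pmod 4$, then $x$ is firm by Lemma~\ref{lemma:3.3}(1) and (3). Otherwise, Lemma~\ref{lemma:2.3}(1) gives $J_1=J_2=[4]-e$. Lemma~\ref{lemma:2.3}(2), applied to the half of $x$, then gives $\nu_e\leq 1$. Halving $x$ three times leaves an admissible power of $x_4$. So $x$ is a spike, and it is firm.

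\emph{The case $u=2$, $r=3$.} Here $(i;I)=(1;(3,4,5))$. We have $\nu_2=7$ and $3\in J_1\cap J_2$, and $\nu_4$ is odd. If $\nu_1=0$, then $x$ is firm by Lemma~\ref{lemma:3.3}(1) and (2). So let $\nu_1=2^s-1>0$. If $\nu_3$ is even, Lemma~\ref{lemma:2.3}(1) forces $\nu_1=1$. The monomial $xx_3/x_1$ in $x_2,x_3,x_4$ has odd exponents and the same half as $x$, so it is admissible. Then $x$ is firm by Lemma~\ref{lemma:3.3}(1), (2) and (4). If $\nu_3$ is odd, all exponents are odd and Lemma~\ref{lemma:4.1} applies to the half of $x$. So $x$ is firm, or its half satisfies \eqref{equation:4.1}.

\emph{The case $u=r=2$.} By Lemma~\ref{lemma:4.1}, $x$ is firm or satisfies \eqref{equation:4.1}. In the latter case $i_1=3$, and $i=1$ since $i_1\neq i+1$.

By Proposition~\ref{proposition:3.2}, only the following situation remains. We have $i=1$, $i_1=3$ and $u=2$. Either $r=2$ and $x$ satisfies \eqref{equation:4.1}, or $r=3$, all exponents of $x$ are odd and its half satisfies \eqref{equation:4.1}. Put $m=\nu_1(x)$ and $N=2^r-1$.

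Suppose that $\phi_{(1;I)}(x)$ is the largest monomial of some $F\in R_5$ of weight $\omega(x)$. The monomials of $F$ have $\nu_1\leq N$, and those with $\nu_1=N$ have $\nu_2\leq m$. We regard $\Theta_0(F)$ and $H=\Theta_1(F)$ as elements of $R_4$ by renumbering $x_2,\dots,x_5$. The operator $\Theta_0$ kills the monomials of $F$ with $\nu_1<N$, so all monomials of $\Theta_0(F)$ have $\nu_1\leq m$. The monomials of $H$ have $\nu_2\leq N$, and those with $\nu_2=N$ have $\nu_1\leq m$.

If $r=2$, apply Lemma~\ref{lemma:4.2} to $H$. If $r=3$, write $H=x_{[4]}H_1^{(1)}$, and apply it to $H_1$ and $(m-1)/2$, using Lemma~\ref{lemma:2.1}(3) in both directions. In either case, the deficient part of $\Theta(F)=\Theta_0(F)+H$ is congruent to a sum of monomials with $\nu_1\leq m$ and $\nu_2<N$. These are smaller than $x$. By \eqref{equation:3.2}, $x$ is inadmissible, a contradiction.
\end{proof}

\section{Monomials of constant weight}\label{section:5}

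In this section, $n=m+h$ and all monomials have the weight $(h,\dots,h)$ of length $\ell$. We write such a monomial as the word $[J_0][J_1]\cdots[J_{\ell-1}]$ in its columns. Let $B=\{m+1,\dots,n\}$. We call the monomial \emph{short} if its columns different from $B$ precede those equal to $B$ and
\[
\sum_c|J_c\setminus B|<\ell.
\]

Consider the Boolean ring
\[
\mathbb{B}=\mathbb{Z}/2[t_{js}\mid 1\leq j\leq m,\ 1\leq s\leq h]/(t_{js}^2+t_{js}),
\]
which has the squarefree monomials as a basis. Let $M$ be the $n\times h$ matrix whose first $m$ rows form $(t_{js})$ and whose last $h$ rows form the identity matrix. For $|J|=h$, let $\Delta_J\in\mathbb{B}$ be the determinant of the rows of $M$ indexed by $J$. It is the minor of $(t_{js})$ with row set $J\setminus B$ and column set $\{s\mid m+s\notin J\}$. In this way the sets $J$ correspond bijectively to the minors of $(t_{js})$, with $\Delta_B=1$. We define a linear map $\Delta$ by
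\[
\Delta([J_0]\cdots[J_{\ell-1}])=\Delta_{J_0}\cdots\Delta_{J_{\ell-1}}.
\]

Part (1) of the next proposition is detection by the ring of lines of Crabb and Hubbuck \cite{crabb-hubbuck-1996}, written in coordinates. For $h=n-1$, the rewriting in part (2) is that of \cite{sum-2015}*{Section 3} and \cite{kameko-2017}*{Lemmas 3.3 and 3.4}.

\begin{proposition}\label{proposition:5.1}
Let $F\in G_n$ have the weight $(h,\dots,h)$ of length $\ell$.
\begin{enumerate}
\item If $F\equiv 0$, then $\Delta(F)=0$.
\item If $F$ is a sum of short monomials and $\Delta(F)=0$, then $F\equiv 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Give the $t_{js}$ values in $\mathbb{Z}/2$. The rows of $M$ define a linear substitution $G_n\to G_h$, which sends $x_J$ to $\Delta_Jx_{[h]}$. It sends $F$ to the value of $\Delta(F)$ times the spike $x_{[h]}^{2^\ell-1}$. By Lemma~\ref{lemma:2.1}, all values of $\Delta(F)$ vanish, so $\Delta(F)=0$ in $\mathbb{B}$.

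(2) For sums of words of the same length, write $U\sim U'$ if $VUV'\equiv VU'V'$ for all words $V,V'$. Let $|S|=h+1$ and $|T|=h-1$. Lemmas~\ref{lemma:2.2} and \ref{lemma:2.1}(3) give
\begin{align}
\sum_{s\in S\setminus T}[S-s][T+s]&\sim 0,\label{equation:5.1}\\
\sum_{s\in S\setminus T}[S-s][S-s][T+s]&\sim 0.\label{equation:5.2}
\end{align}
Put $\bar s=m+s$, $\beta=[B]$ and $\tau_{js}=[B-\bar s+j]$ for $j\leq m$. The letter $\tau_{js}$ corresponds to the entry $t_{js}$.

Taking $T\subset S$ in \eqref{equation:5.1}, we see that $[J]$ and $[J']$ commute when $|J\cap J'|=h-1$. So $\beta$ commutes with each $\tau_{js}$, and $\tau_{js}$ commutes with $\tau_{j's'}$ if $j=j'$ or $s=s'$. Taking $S=B+j$ and $T=B-\bar s$ in \eqref{equation:5.2}, we get
\begin{equation}\label{equation:5.3}
\tau_{js}\tau_{js}\beta\sim\beta\beta\tau_{js}.
\end{equation}
If $\bar s\notin J$, then \eqref{equation:5.1} with $S=J+\bar s$ and $T=B-\bar s$ is the Laplace expansion
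\begin{equation}\label{equation:5.4}
[J]\beta\sim\sum_{j\in J\setminus B}[J-j+\bar s]\,\tau_{js}.
\end{equation}
Now let $j\neq j'$, $s\neq s'$ and $J=B-\bar s-\bar s'+j+j'$. By \eqref{equation:5.1} with $S=B+j$ and $T=J-j$, and by \eqref{equation:5.4} for $s'$, we have
\[
\beta[J]\sim\tau_{js}\tau_{j's'}+\tau_{js'}\tau_{j's},\qquad
[J]\beta\sim\tau_{js}\tau_{j's'}+\tau_{j's}\tau_{js'}.
\]
Expanding $\beta[J]\beta$ in these two ways gives $\tau_{js'}\tau_{j's}\beta\sim\tau_{j's}\tau_{js'}\beta$.

Consequently, in a word in the letters $\tau_{js}$ and $\beta$ which contains at least one $\beta$, the letters can be permuted freely. By \eqref{equation:5.3}, such a word is congruent to a word consisting of distinct letters $\tau_{js}$ in a fixed order, followed by copies of $\beta$. We call the latter words reduced. The map $\Delta$ sends the reduced words of length $\ell$ to distinct squarefree monomials.

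Next, take a short word having a letter $[J]$ with $|J\setminus B|\geq 2$, and consider the last such letter. Move a $\beta$ to the place just after it, and apply \eqref{equation:5.4}. In the resulting words, $\sum_c|J_c\setminus B|$ is unchanged, so some $\beta$ is still present. There is one $\beta$ fewer, and every $\beta$ still lies to the right of all letters $[J']$ with $|J'\setminus B|\geq 2$. So the process can be repeated until no such letters are left.

It follows that $F$ is congruent to a sum $F'$ of reduced words. By (1), $\Delta(F')=\Delta(F)=0$, and hence $F'=0$.
\end{proof}

\section{Proofs of Propositions~\ref{proposition:1.6} and \ref{proposition:1.7}}\label{section:6}

Both $v$ and $w$ have the weight $(h,\dots,h)$ of length $\ell$, with $h=k-5\geq 5$. We name the rows of $(t_{js})$ by letters, and denote a minor by its rows and its columns. For example, $[pq|ij]=p_iq_j+p_jq_i$. An ordered product of at most $\ell$ minors determines a monomial, namely the corresponding word followed by copies of $[B]$. For $j\leq m$, the exponent of $x_j$ is $\sum 2^c$, taken over those $c$ for which the $(c+1)$-th minor contains the $j$-th row.

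\begin{proof}[Proof of Proposition~\ref{proposition:1.6}]
Here $m=4$. We call the rows $p,q,b,a$, in this order. Then $v$ is the monomial determined by
\[
[pba|123]\,[qba|123]\,a_3.
\]
Let $\lambda\colon\mathbb{B}\to\mathbb{Z}/2$ be the sum of the coefficients of the four monomials
\[
p_2q_2b_3a_1a_3,\qquad p_2q_3b_2a_1a_3,\qquad p_3q_2b_2a_1a_3,\qquad p_3q_3b_1b_2a_2a_3.
\]
By Proposition~\ref{proposition:5.1}(1), it is enough to show that, among the monomials $y\leq v$ of weight $\omega(v)$, only $v$ has $\lambda(\Delta(y))=1$. The functional $\lambda$ vanishes on the ideal generated by the entries $t_{js}$ with $s\geq 4$. So we may assume that the minors of $y$ use only the columns $1,2,3$. We may also assume that $\nu_1,\nu_2,\nu_3>0$, since all four monomials involve $p$, $q$ and $b$. Below, $g$ denotes a polynomial in the entries of $a$.

If $(\nu_1,\nu_2)=(1,1)$, then $\Delta(y)$ is a sum of terms $[pq|ij]f$, with $f$ a polynomial in the entries of $b$ and $a$. On such a term, the first and fourth coefficients vanish and the other two are equal.

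If $(\nu_1,\nu_2,\nu_3)=(1,2,1)$, then $\Delta(y)$ is a sum of terms $[pb|ij]q_lg$. Here the second and fourth coefficients vanish and the other two are equal.

If $(\nu_1,\nu_2,\nu_3)=(1,2,2)$, then $\Delta(y)$ is a sum of terms $p_l[qb|ij]g$. Here the third and fourth coefficients vanish and the other two are equal.

There remains the case $(\nu_1,\nu_2,\nu_3)=(1,2,3)$ and $\nu_4\leq 7$. For $\{i,j,l\}=\{1,2,3\}$, put $U_i=[pb|jl]$ and $V_i=[qb|jl]$, so that
\[
[pba|123]=\sum_iU_ia_i,\qquad [qba|123]=\sum_iV_ia_i.
\]
Expanding $U_iV_j$, we find
\[
\lambda(U_iV_jg)=
\begin{cases}
\text{the coefficient of $a_1a_3$ in $g$}&\text{if $i=j=1$,}\\
\text{the coefficient of $a_2a_3$ in $g$}&\text{if $\{i,j\}=\{1,2\}$,}\\
0&\text{otherwise.}
\end{cases}
\]
If $\nu_4\in\{0,1,2,4\}$, then $\Delta(y)$ has degree at most one in $a$, so $\lambda(\Delta(y))=0$. If $\nu_4=3$, then $\Delta(y)=\sum_{i,j}U_iV_ja_ia_j$, and $\lambda$ kills every term. If $\nu_4=5$, then $\Delta(y)=\sum_iU_iV_ja_ia_l$ for some $j,l$. Here $\lambda$ kills every term unless $(j,l)=(1,3)$, and in that case the terms $i=1$ and $i=2$ both contribute $1$. The case $\nu_4=6$ is symmetric. Finally, if $\nu_4=7$, then
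\[
\Delta(y)=\sum_{i,j}U_iV_ja_ia_ja_l
\]
for some $l$, which determines $y$. Only the term $i=j=1$ can contribute, and it does so exactly when $l=3$, that is, when $y=v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:1.7}]
Here $m=5$. We call the rows $p,q,z,b,a$, in this order. Write $\hat s=\{1,\dots,5\}-s$. For $s\in\{1,2,4,5\}$, let $w_s$ be the monomial determined by
\[
[pzba|\hat s]\,[qzba|\hat 5]\,[za|3s].
\]
Then $w=w_4$. We have $w_1<w$ and $w_2<w$, because the first exponent at which they differ from $w$, that of $x_6$ and $x_7$ respectively, is $L-7$ instead of $L-4$.

A determinant with a repeated row vanishes, so
\[
\sum_{s=1}^5[pzba|\hat s]\,z_s=\sum_{s=1}^5[pzba|\hat s]\,a_s=0.
\]
Since $[za|3s]=z_3a_s+z_sa_3$, and this is zero for $s=3$, we obtain
\begin{equation}\label{equation:6.1}
\Delta(w)=\Delta(w_1)+\Delta(w_2)+\Delta(w_5).
\end{equation}

Next, we rewrite $\Delta(w_5)$. Expand $[pzba|\hat 5]=\sum_{i=1}^4p_iW_i$, where the $W_i$ are minors on the rows $z,b,a$. As $W_i^2=W_i$ in $\mathbb{B}$, we have
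\[
\Delta(w_5)=\sum_{i<j}[pq|ij]\,W_iW_j\,[za|35]+\sum_ip_iq_i\,W_i\,[za|35].
\]
The first sum is a sum of products $[pq|ij]\,g$, where $g$ is a product of eight entries of $z,b,a$. The monomials determined by these products have $(\nu_1,\nu_2)=(1,1)$.

The second sum is a sum of products $p_iq_iz_jz_l\,g$, where $g$ is a product of three entries of $b,a$. Using $z_i^2=z_i$, we have
\[
p_iq_iz_jz_l\,g=[pz|ij]\,q_i\,z_l\,g+p_j\,[qz|il]\,z_i\,g+p_j\,q_l\,z_i\,g,
\]
where a minor with a repeated column is zero and the corresponding term is omitted. The monomials determined by the three products on the right have $(\nu_1,\nu_2,\nu_3)$ equal to $(1,2,5)$, $(1,2,6)$ and $(1,2,4)$.

The exponents of $w$ begin with $(1,2,7)$, so all these monomials are smaller than $w$. Together with \eqref{equation:6.1}, this gives a sum $F$ of monomials smaller than $w$ such that $\Delta(w+F)=0$. In $w$ and in each monomial of $F$, the sizes of the minors add up to at most $10<\ell$. So these monomials are short, and $w\equiv F$ by Proposition~\ref{proposition:5.1}(2).
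\end{proof}

\end{document}
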